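\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemm}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[subsubsection]{Remark}
\makeatletter
\let\c@equation\c@subsubsection
\makeatother
\renewcommand{\theequation}{\thesubsubsection}

\def\AD{{\mathbb A}}
\def\C{{\mathbf C}}
\def\N{{\mathbf N}}
\def\Q{{\mathbf Q}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\dd{\mathrm d}
\def\Nm{\mathrm N}
\def\one{\mathbf 1}
\def\Clan{\mathscr C^{\mathrm{an}}}
\def\abs#1{\lvert#1\rvert}
\def\norm#1{\lVert#1\rVert}
\let\eps\varepsilon
\let\leq\leqslant
\let\geq\geqslant
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}

\title[Integral points and adelic volumes]{Integral points and adelic volumes\\ on partial equivariant compactifications\\ of vector groups}
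\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Chambert-Loir and Tschinkel, with its error term, which counts integral points of bounded height on partial equivariant compactifications of vector groups.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns integral points of bounded height on varieties $U=X\setminus D$ over a number field~$F$. Here $X$ is a smooth projective equivariant compactification of $G=\mathbb G_a^n$, the boundary $X\setminus G$ has geometrically strict normal crossings, and $D$ is a union of components of that boundary.

Rational points, that is, the case $D=\varnothing$, were counted by Chambert-Loir and Tschinkel in~\cite{CLT02}. They treated $S$-integral points in~\cite{CLT12}, building on their volume estimates~\cite{CLT10}. Their theorem says that the number of such points in~$G(F)$ of log-anticanonical height at most~$B$ is
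\[ N(B)=\frac{c}{(b-1)!}\,B(\log B)^{b-1}\bigl(1+\mathrm O(1/\log B)\bigr), \]
where
\[ b=\rank\Pic(U)+\sum_{v\in S}\bigl(1+\dim\Clan_{F_v}(D)\bigr). \]
The analytic Clemens complex $\Clan_{F_v}(D)$ records which components of~$D_{F_v}$ have a common $F_v$-point, and $c$ is an explicit product of Tamagawa and residue volumes.

The proof in~\cite{CLT12} continues the height zeta function beyond its abscissa of convergence. Its hardest step is the meromorphic continuation of oscillatory Igusa integrals at each place of~$S$, uniformly in the character. This involves a stratification of the space of characters, resolution of singularities in families and \L ojasiewicz inequalities. A Tauberian theorem concludes. The extension to Campana points by Pieropan, Smeets, Tanimoto and V\'arilly-Alvarado~\cite{PSTVA} rests on the same analysis. Recently, Takloo-Bighash, Tanimoto and Tschinkel~\cite{TTT} counted rational points on compactifications of much more general groups by a comparison with adelic volumes; they point out that integral points need a separate treatment.

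We reprove the theorem of~\cite{CLT12} in full (Theorem~\ref{theo.main}) by comparing $N(B)$ directly with the volume of an adelic height ball. We use no meromorphic continuation, no resolution of singularities and no Tauberian theorem, and we need no cancellation at the finite places of~$S$. The volume estimates are also proved here. The results we quote are the positivity of the log-anticanonical divisor, the Lang--Weil estimates, the count of ideals of bounded norm, van der Corput's lemma and the Poisson formula.

\bigskip

The proof is organized around a function~$r$ on~$G(\AD_F)$, which we call the \emph{depth}. A point is deep if, at the archimedean places, it is close to the locus~$Z$ where the largest number of components of~$D$ meet, and if it has a large denominator along each boundary component not in~$D$. Points of depth about~$k$ fill a proportion of the height ball which is roughly $1/\log B$ at most. On these points, the mean of every non-trivial character is exponentially small in~$k$. We can therefore smooth the height condition at a scale which shrinks exponentially with the depth. The errors form a convergent series in~$k$, and this gives the error term $\mathrm O(1/\log B)$.

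A character is given by a linear form~$f$ on~$G$. If $f$ has a pole on~$U$, cancellation comes from an elementary exponential sum at the primes dividing the corresponding denominator. If $f$ is regular on~$U$, it comes from the archimedean places, through the following observation (Lemma~\ref{lemm.key}). At a fixed point of~$G$, the translation vector fields vanish even as logarithmic vector fields. Yet one of them maps~$f$ to~$1$. So the logarithmic derivatives of~$f$ must be large near the fixed point, and van der Corput's lemma applies. Every point of~$Z$ can be translated close to a fixed point, so nothing more is needed. The argument is linear in~$f$, hence uniform in the character.

Several ingredients are borrowed. The invariance properties of heights and the computation on residue classes come from~\cite{CLT02}; the charts and measures come from~\cite{CLT10}. Isolating transverse contacts with the boundary, averaging characters over them, and extracting one sum over ideals for each boundary divisor are also the devices used at finite places in~\cite{TTT}. Counting by smoothing and comparison with volumes is classical; see~\cite{DRS,EM}. The fact that logarithmic derivatives generate monomial ideals, which we use for modules, is familiar from logarithmic resolution of singularities~\cite[\S3.4]{ATW}. What we add is the fixed point argument and the smoothing by depth.

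\section{Real-variable theory}

\subsection{Measures on the half-line}

A positive measure~$\nu$ on $\R_+=[0,\infty)$ \emph{has density~$c$} if $\nu([0,t])=ct+\mathrm O(1)$. It is \emph{regular} if moreover $\nu([0,t])=ct+c'+\mathrm O(e^{-\eta t})$ for some~$c'$ and some $\eta>0$. Put $g(u)=e^u\one_{u\leq0}$ and $\langle u\rangle=1+\abs u$.

\begin{lemm}\label{lemm.model}
Let $p\geq0$, let $\nu_1,\dots,\nu_p$ have densities $c_1,\dots,c_p$, and let $\nu$ be their product. Put $\sigma=t_1+\dots+t_p$ and fix $\eps,C>0$. For $u\in\R$, one has
\[ \int e^{-\eps\abs{\sigma-u}}\,\dd\nu\ll\langle u\rangle^{p-1}. \tag{a}\]
If $p\geq1$ and $\nu_1$ is regular, then
\[ \int g(\sigma-u)\,\dd\nu=\frac{c_1\cdots c_p}{(p-1)!}\,u^{p-1}\one_{u\geq0}+\mathrm O(\langle u\rangle^{p-2}), \tag{b}\]
\[ \int\Bigl(g(\sigma-u)e^{-\eps t_1}+\one_{\abs{\sigma-u}\leq Ce^{-\eps t_1}}\Bigr)\dd\nu\ll\langle u\rangle^{p-2}. \tag{c}\]
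\end{lemm}

\begin{proof}
Part (a) is clear for $p=0$. For $p\geq1$, unit cubes have bounded mass, so $j\leq\sigma<j+1$ defines a set of mass $\mathrm O(\langle j\rangle^{p-1})$. Summing over~$j$ gives~(a).

When $p=1$, parts (b) and (c) hold with the better error $\mathrm O(e^{-\eta\abs u})$ for some $\eta>0$. Indeed, both integrals vanish for $u<-C$. For large~$u$, part~(b) is an integration by parts, the first term of~(c) contributes $\ll\sum_{0\leq j\leq u}e^{j-u-\eps j}$, and the second confines~$t_1$ to an interval of length $\mathrm O(e^{-\eps u})$ around~$u$.

In general, integrate first over~$t_1$, using this case with $u-t_2-\dots-t_p$ in place of~$u$. Then integrate the errors by~(a), applied to $\nu_2,\dots,\nu_p$. This proves~(c). In~(b) it leaves $c_1$ times the mass of the set $t_2+\dots+t_p\leq u$. Replace the measures~$\nu_i$ by $c_i\,\dd t_i$, one at a time; each step changes that mass by $\mathrm O(\langle u\rangle^{p-2})$.
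\end{proof}

\subsection{Oscillatory integrals}

Let $Q\subset\R^m$ be a closed ball and let $\frac12Q$ be the concentric ball of half the radius. Write $\norm\Theta_{\mathrm{Lip}}=\norm\Theta_\infty+\norm{\nabla\Theta}_\infty$. We use van der Corput's lemma in the following form \cite[Ch.~VIII, \S2.2, Prop.~5]{Stein}. If $\phi$ is real and smooth on~$Q$, if $\abs{\partial^\beta\phi}\geq1$ on~$Q$ for some $\beta\neq0$, and if $\Theta$ is supported in~$\frac12Q$, then
\[ \int\Theta e^{\mathrm it\phi}\ll t^{-1/\abs\beta}\norm\Theta_{\mathrm{Lip}}\qquad(t>0). \]
The constant depends only on $m$, $\beta$, the radius, and a bound for the $C^{\abs\beta+1}$-norm of~$\phi$. (One passes from smooth to Lipschitz~$\Theta$ by regularization.) Set
\[ J_M\phi(x)=\max_{1\leq\abs\beta\leq M}\abs{\partial^\beta\phi(x)}. \]

\begin{lemm}\label{lemm.vdc}
Fix $M,C\geq1$ and a radius at most $1/(4mC)$. Let $Q$ have this radius, and let $\phi$ be real and smooth, with $J_{M+1}\phi\leq CJ_M\phi$ on~$Q$. Put $J=\max_QJ_M\phi$. For $\Theta$ supported in~$\frac12Q$,
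\[ \int\Theta e^{\mathrm i\phi}\ll J^{-1/M}\norm\Theta_{\mathrm{Lip}}. \]
\end{lemm}

\begin{proof}
We may assume that $J\geq2$ and that $\phi$ vanishes at the center. Each derivative of order between $1$ and~$M$ varies by at most $J/2$ on~$Q$, so one of them has absolute value at least $J/2$ throughout. The function $2\phi/J$ has bounded $C^{M+1}$-norm. Apply van der Corput's lemma to it, with $t=J/2$.
\end{proof}

\section{Compactifications of vector groups}

\subsection{Setup and notation}

\subsubsection{Adeles}
Let $F$ be a number field and $S$ a finite set of places containing the archimedean ones. At a finite place~$v$ we write $\mathfrak o_v$, $\varpi_v$, $k_v$, $q_v$ for the ring of integers, a uniformizer, the residue field and its order. Let $\psi=\prod\psi_v$ be the standard character of~$\AD_F/F$, and give each~$F_v$ its self-dual measure~\cite{Tate}.

Let $G=\mathbb G_a^n$, with $n\geq1$. The resulting measure on $G(\AD_F)$ is written $\dd x$ or~$\vol$. Fix a norm on the real vector space $G_\infty=G(F\otimes_\Q\R)$, and let $m$ be its dimension. For $a\in F^n$, put
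\[ f_a(x)=\sum a_ix_i,\qquad \hat\Phi(a)=\int_{G(\AD_F)}\Phi(x)\psi(f_a(x))\,\dd x. \]
On~$G_\infty$ one has $\psi(f_a)=e^{-2\pi\mathrm i\ell_a}$, where $\ell_a=\Tr f_a$. The Poisson formula $\sum_{x\in G(F)}\Phi(x)=\sum_{a\in F^n}\hat\Phi(a)$ holds for every Schwartz--Bruhat function~$\Phi$.

\subsubsection{Geometry}
Let $X$ be a smooth projective equivariant compactification of~$G$ whose boundary is a strict normal crossings divisor over~$\bar F$. Let $(D_\alpha)_{\alpha\in\mathscr A}$ be the $F$-irreducible boundary components, and let $F_\alpha$ be the field of definition of one geometric component of~$D_\alpha$. Fix a partition $\mathscr A=\mathscr A_D\sqcup\mathscr A_U$, and put $D=\sum_{\alpha\in\mathscr A_D}D_\alpha$ and $U=X\setminus D$. The ring $F[G]$ is factorial and its units are constant, so $\rank\Pic(U)=\#\mathscr A_U$.

The form $\dd x_1\wedge\dots\wedge\dd x_n$ has divisor $-\sum\rho_\alpha D_\alpha$, with all $\rho_\alpha\geq2$ \cite[Theorem~2.7]{HT}. It identifies $-(K_X+D)$ with $\sum\lambda_\alpha D_\alpha$, where $\lambda_\alpha=\rho_\alpha-1$ for $\alpha\in\mathscr A_D$ and $\lambda_\alpha=\rho_\alpha$ for $\alpha\in\mathscr A_U$. In particular, $\lambda_\alpha\geq1$.

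\subsubsection{Heights and integral points}
Fix a smooth adelic metric on $-(K_X+D)$; at a finite place, smooth means locally constant. Let $\mathsf s$ be the canonical section of $\mathscr O(\sum\lambda_\alpha D_\alpha)$. On $G(F_v)$ and $G(\AD_F)$, put
\[ h_v=-\log\norm{\mathsf s}_v,\qquad h=\sum_vh_v,\qquad \dd\tau_v=e^{-h_v}\dd x_v,\qquad \dd\tau=e^{-h}\dd x. \]
The log-anticanonical height is $H=e^h$, and $\tau_v$ is the measure $\tau_{(X,D),v}$ of~\cite{CLT10}.

Fix a quasi-projective model~$\mathscr U$ of~$U$ over~$\mathfrak o_{F,S}$. For $v\notin S$, the set $\mathscr U(\mathfrak o_v)$ is compact and open in~$U(F_v)$. Let $I$ be the set of $x\in G(\AD_F)$ with $x_v\in\mathscr U(\mathfrak o_v)$ for all $v\notin S$. We shall compare
\[ N(B)=\#\{x\in I\cap G(F): H(x)\leq B\},\qquad V(B)=\vol\{x\in I:H(x)\leq B\}. \]
Throughout, $L=\log B\geq1$.

\subsubsection{Charts}
Let $\xi\in X(F_v)$. Let $D_1,\dots,D_l$ be the $F_v$-irreducible boundary components through~$\xi$, the first~$p$ being those in~$D$. Each~$D_j$ lies in some~$D_\alpha$, and we put $\lambda_j=\lambda_\alpha$. Choose a geometric component of~$D_j$, with field of definition~$E_j$, and a local equation~$z_j$ for it over~$E_j$. The conjugates of all the~$z_j$ have independent differentials at~$\xi$. After adding $F_v$-valued functions~$z_j$, $j>l$, we therefore get an analytic chart~$z=(z_j)$ of~$X(F_v)$ centered at~$\xi$.

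All our charts will be of this kind. We call $z_1,\dots,z_l$ the \emph{boundary coordinates} and $z_1,\dots,z_p$ the \emph{$D$-coordinates}. The norm of~$z_j$ is an equation of~$D_j$. So, if $\abs{z_j}$ denotes the modulus in~$E_j$,
\begin{equation}\label{eq.chart}
h_v=\sum_{j\leq l}\lambda_j\log\abs{z_j}^{-1}+\text{smooth},\qquad
\dd\tau_v=\omega(z)\prod_{j\leq p}\abs{z_j}^{-1}\dd z,
\end{equation}
where $\omega$ is smooth and positive and $\dd z$ is a product of Haar measures. Being connected, $G$ preserves each geometric boundary component. Hence, for $j\leq l$,
\begin{equation}\label{eq.transl}
z_j(y+x)=\chi_j(y,x)\,z_j(x),\qquad \chi_j(0,x)=1,
\end{equation}
with $\chi_j$ analytic near $(0,\xi)\in G(F_v)\times X(F_v)$.

Let $b_v$ be the largest value of~$p$, as $\xi$ varies. By the definition of the analytic Clemens complex, $b_v=1+\dim\Clan_{F_v}(D)$. The points where $p=b_v$ form a compact $G(F_v)$-stable submanifold~$Z_v$, given near each of its points by the vanishing of the $D$-coordinates. If $D(F_v)=\varnothing$, then $b_v=0$ and $Z_v=X(F_v)$. Put
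\[ b=\#\mathscr A_U+\sum_{v\in S}b_v,\qquad b_\infty=\sum_{v\mid\infty}b_v. \]
If $\mathscr A_U$ is empty, then $D(F_v)=X(F_v)\setminus G(F_v)$ is not. Thus $\#\mathscr A_U+b_\infty\geq1$.

\subsubsection{Good reduction}\label{sec.good}
Let $T\supset S$ be a finite set of places, containing those ramified over~$\Q$, outside which all the data have good reduction. That is, $X$ has a smooth projective equivariant model~$\mathscr X$ over~$\mathfrak o_{F,T}$. Over an unramified extension, its boundary $\bigcup\mathscr D_\alpha$ has relative strict normal crossings, and its components have geometrically irreducible fibers. The model defines the metric, and $\mathscr U$ is the complement of the closure of~$D$. We shall enlarge~$T$ once, in Lemma~\ref{lemm.finite}.

Let $v\notin T$. By Hensel's lemma, each residue class in~$X(F_v)$ is a chart in which every~$z_j$ ranges over the maximal ideal of an unramified extension, and $e^{h_v}=\prod_{j\leq l}\abs{z_j}^{-\lambda_j}$. On the classes in $\mathscr U(\mathfrak o_v)$, the measure~$\tau_v$ is the Haar measure of mass~$q_v^{-n}$.

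For $\alpha\in\mathscr A_U$, let $\Omega_{\alpha,v}\subset\mathscr U(\mathfrak o_v)$ be the set of points of~$G(F_v)$ whose intersection number is~$1$ with~$\mathscr D_\alpha$ and $0$ with the other boundary divisors. Equivalently, the reduction lies on exactly one geometric boundary component, this component belongs to~$\mathscr D_\alpha$, and $\abs{z_1}=q_v^{-1}$. On this set $h_v=\rho_\alpha\log q_v$.

By~\cite{LW}, a variety of dimension~$e$ and bounded degree, in a projective space of fixed dimension over~$k_v$, has $\mathrm O(q_v^e)$ points. It has $q_v^e+\mathrm O(q_v^{e-1/2})$ points if it is closed and geometrically irreducible. Let $n_{\alpha,v}$ be the number of primes of~$F_\alpha$ above~$v$ of norm~$q_v$. This is the number of geometric components of the reduction of~$\mathscr D_\alpha$ which are defined over~$k_v$. So $\Omega_{\alpha,v}$ is empty if $n_{\alpha,v}=0$, and in all cases
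\begin{equation}\label{eq.LW}
\tau_v(\Omega_{\alpha,v})=n_{\alpha,v}\,q_v^{-1}+\mathrm O(q_v^{-3/2}).
\end{equation}

\subsubsection{Measures}\label{sec.measures}
For a local field~$E$ with Haar measure~$\dd z$, let $\mathrm c_E$ be the limit of $s\int_{\abs z\leq1}\abs z^{s-1}\dd z$ as $s\to0^+$. For $v\in S$, the residue measure $\tau_v^{\max}$ on~$Z_v$ is given, in a chart centered on~$Z_v$, by
\[ \dd\tau_v^{\max}=\prod_{j\leq p}\frac{\mathrm c_{E_j}}{\lambda_j}\cdot\omega(0,z')\,\dd z',\qquad z'=(z_j)_{j>p}. \]
The Tamagawa volume of the integral points outside~$S$ is
\[ \tau^S=\prod_{\alpha\in\mathscr A_U}\zeta^{S,*}_{F_\alpha}(1)\cdot\prod_{v\notin S}\Bigl(\tau_v(\mathscr U(\mathfrak o_v))\prod_{\alpha\in\mathscr A_U}\prod_{\mathfrak p\mid v}(1-\Nm\mathfrak p^{-1})\Bigr). \]
Here $\mathfrak p$ runs over primes of~$F_\alpha$, and $\zeta^{S,*}_{F_\alpha}(1)$ is the residue at~$1$ of the zeta function of~$F_\alpha$ without its factors above~$S$. Absolute convergence will follow from the proof of Lemma~\ref{lemm.euler}. Put
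\begin{equation}\label{eq.c}
c=\prod_{\alpha\in\mathscr A_U}\frac1{\rho_\alpha}\cdot\tau^S\cdot\prod_{v\in S}\tau_v^{\max}(Z_v).
\end{equation}

\subsubsection{Depth}\label{sec.depth}
Let $X_\infty=\prod_{v\mid\infty}X(F_v)$ and $Z=\prod_{v\mid\infty}Z_v$. Choose finitely many smooth real functions~$\varrho_i$ on~$X_\infty$ such that $\sum\varrho_i^2$ is at most~$1$ and is comparable to the square of the distance to~$Z$. Put $r_\infty=-\frac12\log\sum\varrho_i^2$.

If $b_\infty=0$, then $r_\infty=+\infty$. Otherwise $r_\infty$ is smooth on~$G_\infty$. In that case, if $\partial$ is a smooth vector field tangent to~$Z$, defined near a compact subset of~$X_\infty$, then $\partial r_\infty$ is bounded on that subset, because each $\partial\varrho_i$ vanishes on~$Z$.

For $x\in G(\AD_F)$ and $\alpha\in\mathscr A_U$, put
\[ r_\alpha(x)=\rho_\alpha\sum_{v\notin T,\ x_v\in\Omega_{\alpha,v}}\log q_v. \]
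The \emph{depth} $r(x)$ is the minimum of $r_\infty(x_\infty)$ and of the $r_\alpha(x)$. It is nonnegative, and it is finite since $\#\mathscr A_U+b_\infty\geq1$.

\begin{lemm}\label{lemm.inv}
The sets $\{h\leq L\}$ are compact. A translation by $y\in G_\infty$ changes $h$ and~$r$ by $\mathrm O(\norm y)$. There is a compact open subgroup $K=\prod_{v\nmid\infty}K_v$ of the finite adelic points of~$G$, with $K_v=G(\mathfrak o_v)$ for $v\notin T$, which leaves $h$, $r$ and~$I$ invariant.
\end{lemm}

\begin{proof}
Each~$h_v$ is bounded below and proper on~$G(F_v)$, since $\lambda_\alpha\geq1$. For $v\notin T$, it vanishes on $G(\mathfrak o_v)$ and is at least $\log q_v$ elsewhere. This gives compactness.

Let $\nabla_y$ be the vector field on~$X_\infty$ induced by $y\in G_\infty$. It is tangent to~$Z$, so $\nabla_yr_\infty$ is bounded when $b_\infty>0$. By \eqref{eq.chart} and~\eqref{eq.transl}, so is $\nabla_yh$.

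At a finite place, the same two formulas and the compactness of~$X(F_v)$ show that a small open subgroup preserves~$h_v$. A small open subgroup also preserves any given compact open subset of~$X(F_v)$. For $v\notin T$, the group $G(\mathfrak o_v)$ preserves the intersection numbers with all the~$\mathscr D_\alpha$.
\end{proof}

The $a\in F^n$ such that $\psi(f_a)$ is trivial on~$K$ form a lattice~$\Lambda$ in~$G_\infty$, contained in~$\mathfrak o_{F,T}^n$. The Fourier transform of a $K$-invariant function vanishes on $F^n\setminus\Lambda$.

\subsection{Volumes (trivial character)}

Write $[t]$ for the Dirac mass at~$t$. For $\alpha\in\mathscr A_U$, let
\[ \nu_\alpha=\sum_{\mathfrak a}\Nm\mathfrak a^{-1}\,[\rho_\alpha\log\Nm\mathfrak a], \]
the sum being over the nonzero ideals of~$\mathfrak o_{F_\alpha}$. The number of ideals of norm at most~$t$ is $\zeta_{F_\alpha}^*(1)\,t+\mathrm O(t^{1-1/[F_\alpha:\Q]})$, where $\zeta^*_{F_\alpha}(1)$ is the residue of the zeta function \cite[Ch.~VI, \S3]{Lang}. By partial summation, $\nu_\alpha$ is regular, of density $\zeta^*_{F_\alpha}(1)/\rho_\alpha$. Put $h^S=\sum_{v\notin S}h_v$.

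\begin{lemm}\label{lemm.euler}
Restrict $\prod_{v\notin S}\tau_v$ to the integral adelic points of~$G$ outside~$S$, and let $\mu$ be its image in $\R_+^{\mathscr A_U}\times\R$ under $\bigl((r_\alpha),\,h^S-\sum r_\alpha\bigr)$. Then
\[ \mu=\gamma*\Bigl(\bigotimes_\alpha\nu_\alpha\otimes[0]\Bigr), \]
where $\gamma$ is a signed measure on $\R_+^{\mathscr A_U}\times\R$ of total mass $\tau^S/\prod_\alpha\zeta^*_{F_\alpha}(1)$, and all moments of~$\abs\gamma$ are finite.
\end{lemm}

\begin{proof}
We work in the convolution algebra of measures on $\R_+^{\mathscr A_U}\times\R$ with the norm $\int e^{\eta\abs{\mathbf s}}\dd\abs\gamma(\mathbf s)$, for a small $\eta>0$. Let $\mathbf e_\alpha$ be the basis vectors of~$\R^{\mathscr A_U}$. The measure~$\mu$ is the convolution of its local analogues~$\mu_v$, for $v\notin S$. By~\eqref{eq.chart}, each~$\mu_v$ has finite norm. Put $\mu_v=[0]$ for finite $v\in S$, and
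\[ \gamma_v=\mu_v*\prod_\alpha\prod_{\mathfrak p\mid v}\bigl([0]-\Nm\mathfrak p^{-1}[\rho_\alpha\log\Nm\mathfrak p\cdot\mathbf e_\alpha]\bigr). \]

Let $v\notin T$. The set $G(\mathfrak o_v)$ contributes~$[0]$ to~$\mu_v$, and $\Omega_{\alpha,v}$ contributes $\tau_v(\Omega_{\alpha,v})[\rho_\alpha\log q_v\cdot\mathbf e_\alpha]$. The rest of $\mathscr U(\mathfrak o_v)$ consists of $\mathrm O(q_v^{n-2})$ residue classes lying on several geometric boundary components, and of the parts $\abs{z_1}\leq q_v^{-2}$ of $\mathrm O(q_v^{n-1})$ other classes. Its mass is $\mathrm O(q_v^{-2})$. On each of these pieces, the mean of $e^{\eta h_v}=\prod\abs{z_j}^{-\eta\lambda_j}$ is $\mathrm O(q_v^{C\eta})$, with $C$ fixed. For small~$\eta$, formula~\eqref{eq.LW} now gives, in norm,
\[ \mu_v=[0]+\sum_\alpha n_{\alpha,v}q_v^{-1}[\rho_\alpha\log q_v\cdot\mathbf e_\alpha]+\mathrm O(q_v^{-5/4}),\qquad \gamma_v=[0]+\mathrm O(q_v^{-5/4}). \]
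So the product~$\gamma$ of the~$\gamma_v$ converges absolutely, and it has the stated mass. The formula for~$\mu$ follows from unique factorization of ideals: all the products involved converge in total variation after multiplication by the weight $\exp(-\sum_\alpha s_\alpha)$.
\end{proof}

\begin{prop}\label{prop.vol}
One has
\[ V(B)=\frac c{(b-1)!}\,BL^{b-1}+\mathrm O(BL^{b-2}). \]
Moreover, for every $\eps>0$,
\[ \int_{I\cap\{h\leq L\}}e^{-\eps r}\,\dd x+\vol\bigl(I\cap\{\abs{h-L}\leq e^{-\eps r}\}\bigr)\ll BL^{b-2}. \]
\end{prop}

\begin{proof}
The three quantities are $B$ times the $\tau$-integrals over~$I$ of
\begin{equation}\label{eq.three}
g(h-L),\qquad g(h-L)e^{-\eps r},\qquad e^{h-L}\one_{\abs{h-L}\leq e^{-\eps r}}.
\end{equation}
For each $v\in S$, choose a finite smooth partition of unity on~$X(F_v)$ whose members are supported in the unit polydiscs of suitably rescaled charts. For finite~$v$, take the characteristic functions of disjoint such polydiscs, on which the smooth functions in~\eqref{eq.chart} are constant. (A compact open subset of a chart is a disjoint union of small polydiscs, and each of these becomes a chart after recentering.) We fix one member for each $v\in S$ and estimate the contribution of their product.

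Let $(z_j)_{j\in\mathscr J}$ be the $D$-coordinates at all places of~$S$, and let $z'$ denote the other coordinates. Put $t_j=\lambda_j\log\abs{z_j}^{-1}$. The image~$\nu_j$ under~$t_j$ of the measure $\dd z_j/\abs{z_j}$ on the unit disc has density $\mathrm c_{E_j}/\lambda_j$. At a finite place it is a multiple of the counting measure on an arithmetic progression. At an archimedean place it is a multiple of Lebesgue measure, hence regular.

Let $t_*$ be the minimum of the archimedean~$t_j$ and of the~$r_\alpha$. Let $\omega$ now be the product of the densities in~\eqref{eq.chart} and of the chosen cutoff functions. Setting the $D$-coordinates to zero in the smooth terms, we get, for some $\eta>0$,
\[ \omega=\omega(0,z')+\mathrm O(e^{-\eta t_*}),\qquad h=h_0+\mathrm O(e^{-\eta t_*}),\qquad h_0=\sum_{j\in\mathscr J}t_j+h^S+\phi(z'). \]
The function~$\phi$ has only logarithmic singularities, so its moments for~$\dd z'$ are finite.

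By Lemma~\ref{lemm.euler}, when integrating a function of $h_0$, $t_*$ and~$z'$, we may substitute
\[ r_\alpha=t_\alpha+s_\alpha,\qquad h^S=\sum_\alpha(t_\alpha+s_\alpha)+s_0, \]
and integrate each~$t_\alpha$ against~$\nu_\alpha$, and $((s_\alpha),s_0)$ against~$\gamma$. For upper bounds we use~$\abs\gamma$. Then $h_0-L=\sigma-u$, where
\[ \sigma=\sum_jt_j+\sum_\alpha t_\alpha,\qquad u=L-\phi_1,\qquad\phi_1=\phi(z')+\sum_\alpha s_\alpha+s_0. \]
We shall apply Lemma~\ref{lemm.model} to the variables $t_j$, $t_\alpha$, and then integrate against $\dd z'\otimes\gamma$. For this last step, note that $\phi_1$ has finite moments, and that
\[ \langle u\rangle^{b-2}\ll L^{b-2}\langle\phi_1\rangle^{b},\qquad u^{b-1}\one_{u\geq0}=L^{b-1}+\mathrm O\bigl(L^{b-2}\langle\phi_1\rangle^b\bigr). \]

Suppose first that some chart is not centered on its~$Z_v$; it then does not meet~$Z_v$. There are at most $b-1$ variables, and the functions~\eqref{eq.three} are $\mathrm O(e^{-\abs{h_0-L}})$. By part~(a) of Lemma~\ref{lemm.model}, they contribute $\mathrm O(L^{b-2})$.

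Suppose now that every chart is centered on its~$Z_v$. There are $b$ variables, and at least one has a regular measure. Also $r\geq\eta t_*-\mathrm O(1)$ if $\eta$ is small. For $C$ large and $\eps'>0$ small, put
\[ \mathscr E=g(h_0-L-C)\,e^{-\eps't_*}+\one_{\abs{h_0-L}\leq Ce^{-\eps't_*}}. \]
The last two functions in~\eqref{eq.three} are $\mathrm O(\mathscr E)$. Where the indicator in~$\mathscr E$ vanishes, $h-L$ and $h_0-L$ have the same sign; hence
\[ \omega\,g(h-L)=\omega(0,z')\,g(h_0-L)+\mathrm O(\mathscr E). \]
Since $s_\alpha\geq0$, the number~$t_*$ is at least the minimum of the variables whose measures are regular. So $\mathscr E$ is at most the sum of the expressions obtained on replacing~$t_*$ by each of these variables. By part~(c), it contributes $\mathrm O(L^{b-2})$. By part~(b), the main term contributes
\[ \frac{L^{b-1}}{(b-1)!}\prod_{\alpha\in\mathscr A_U}\frac1{\rho_\alpha}\cdot\tau^S\cdot\prod_{j\in\mathscr J}\frac{\mathrm c_{E_j}}{\lambda_j}\int\omega(0,z')\,\dd z'+\mathrm O(L^{b-2}). \]
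Summing over the partitions of unity gives the constant~\eqref{eq.c}.
\end{proof}

\subsection{Non-trivial characters (finite places)}

\subsubsection{Test functions}\label{sec.test}
Let $k\in\N$ and $A\geq1$. Let $\Psi\colon\R^2\to[0,1]$ be an $A$-Lipschitz function supported in $(-\infty,L+1]\times[k-1,k+1]$. Put
\[ \Phi=\one_I\cdot\Psi(h,r),\qquad I_k=I\cap\{h\leq L+3,\ \abs{r-k}\leq3\}. \]
Our aim is to find $\delta,\kappa>0$ such that, uniformly in $L$, $k$, $A$ and~$\Psi$,
\begin{equation}\label{eq.decay}
\hat\Phi(a)\ll A\,e^{-\delta k}\norm a^\kappa\vol(I_k)\qquad(a\in\Lambda\setminus\{0\}).
\end{equation}
Let $W\subset F^n$ be the subspace of those~$a$ for which $f_a$ is regular on~$U$. We treat $a\notin W$ here, and $a\in W$ in Section~\ref{sec.arch}.

\begin{lemm}\label{lemm.finite}
If $T$ is large enough, the following holds with some $\kappa'>0$. Let $\alpha\in\mathscr A_U$, and let $a\in\Lambda$ be such that $f_a$ has a pole along~$D_\alpha$. There is a positive integer $R_a\ll\norm a^{\kappa'}$ such that, for every $v\notin T$ not dividing~$R_a$,
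\[ \Bigl|\int_{\Omega_{\alpha,v}}\psi_v(f_a(x))\,\dd x\Bigr|\leq q_v^{-1/2}\vol(\Omega_{\alpha,v}). \]
\end{lemm}

\begin{proof}
The order $d\geq1$ of the pole takes finitely many values, so we may fix it. Choose an affine open set $X'\subset X$ which meets~$D_\alpha$ and no other boundary divisor, and in which $D_\alpha$ is smooth and has an equation~$z$. On the space of those $a\in F^n$ with pole order at most~$d$, the function $u_a=z^df_a$ is regular on~$X'$ and linear in~$a$. This space is finite-dimensional. So there are finitely many points $P\in(D_\alpha\cap X')(\bar F)$ such that some $u_a(P)$ is nonzero whenever the pole order is exactly~$d$.

Enlarge~$T$ so that, outside~$T$, the integer~$d$ is invertible, $X'$, $z$ and the points~$P$ spread out with the same properties, and $u_a$ is regular on the model of~$X'$ whenever $a\in\mathfrak o_{F,T}^n$. Fix an integer $e\geq1$ such that all the $e\,u_a(P)$, with $a\in\Lambda$, are algebraic integers. For our given~$a$, let $R_a$ be the absolute value of the norm to~$\Q$ of a nonzero $e\,u_a(P)$. By linearity, $R_a\ll\norm a^{\kappa'}$.

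Let $v\notin T$ be prime to~$R_a$. Every geometric component of~$D_\alpha$ contains a conjugate of~$P$, so $u_a$ does not vanish identically on the reduction of any of them. Its degree is bounded. Hence all but $\mathrm O(q_v^{n-2})$ points of $\mathscr D_\alpha(k_v)$ lie in the reduction of~$X'$ and satisfy $u_a\neq0$. The exceptional residue classes have total $\tau_v$-mass $\mathrm O(q_v^{-2})$.

On any other class, complete $z$ to a system of coordinates. Then $u_a$ is a power series over~$\mathfrak o_v$ whose constant term~$u_0$ is a unit. Since $v\nmid d$, we may replace the coordinate~$z$ by $z_1=z\,(u_a/u_0)^{-1/d}$. Now $f_a=u_0z_1^{-d}$, and $\Omega_{\alpha,v}$ is given by $\abs{z_1}=q_v^{-1}$. The mean of $\psi_v(f_a)$ on this set is the mean of $\psi_v(u_0\varpi_v^{-d}s^d)$ over $s\in\mathfrak o_v^*$. For $d=1$, it equals $-1/(q_v-1)$. For $d\geq2$, it vanishes: the substitution $s\mapsto s(1+\varpi_v^{d-1}s')$ multiplies the integrand by $\psi_v(du_0s^ds'/\varpi_v)$, whose mean over $s'\in\mathfrak o_v$ is zero.

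Thus $\int_{\Omega_{\alpha,v}}\psi_v(f_a)\,\dd\tau_v\ll q_v^{-2}$. On $\Omega_{\alpha,v}$ the measures $\tau_v$ and~$\dd x$ are proportional. If this set is not empty and $q_v$ is large, its $\tau_v$-mass is at least $1/(2q_v)$, by~\eqref{eq.LW}. It remains to add to~$T$ the places with small~$q_v$.
\end{proof}

\begin{prop}\label{prop.finite}
The estimate~\eqref{eq.decay} holds for $a\in\Lambda\setminus W$.
\end{prop}

\begin{proof}
Choose $\alpha\in\mathscr A_U$ such that $f_a$ has a pole along~$D_\alpha$. Partition $G(\AD_F)$ according to the finite set~$\Sigma$ of places $v\notin T$ with $x_v\in\Omega_{\alpha,v}$. When the components outside~$\Sigma$ are fixed, $\Phi$ is constant on $\prod_{v\in\Sigma}\Omega_{\alpha,v}$. The mean of $\psi(f_a)$ on this product has absolute value at most
\[ \prod_{v\in\Sigma,\ v\nmid R_a}q_v^{-1/2}\leq R_a^{[F:\Q]}\,e^{-r_\alpha/(2\rho_\alpha)}. \]
Finally, the support of~$\Phi$ lies in~$I_k$, and $r_\alpha\geq k-1$ on that support.
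\end{proof}

\subsection{Non-trivial characters (archimedean places)}\label{sec.arch}

If $b_\infty=0$ and $a\in W$, then $\ell_a$ extends continuously to the compact space~$X_\infty$; it is then bounded, and $a=0$. So we assume here that $b_\infty>0$.

Consider a product of charts on~$X_\infty$. List its coordinates, together with the conjugates of the complex ones, as $w_1,\dots,w_m$. The terms boundary coordinate and $D$-coordinate apply also to the conjugates. Off the boundary we shall use real \emph{logarithmic coordinates}: $\log\abs z$ for a real boundary coordinate~$z$, the real and imaginary parts of $\log z$ for a complex one, and the real components of the remaining coordinates. Let $\partial_1,\dots,\partial_m$ be the corresponding partial derivatives, and define $J_M$ by means of them. Over~$\C$, they span the same space as the vector fields
\[ w_i\frac\partial{\partial w_i}\quad\text{($w_i$ a boundary coordinate)},\qquad \frac\partial{\partial w_i}\quad\text{(otherwise)}. \]

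\begin{lemm}\label{lemm.key}
Every point of~$Z$ lies in a chart in which, for some $M\geq1$,
\[ J_{M+1}\ell_a(x)\ll J_M\ell_a(x),\qquad J_M\ell_a(x)\gg\norm a\,e^{r_\infty(x)}, \]
uniformly for $x\in G_\infty$ in the chart and $a\in W$.
\end{lemm}

\begin{proof}
\emph{Reduction to a fixed point.} Let $\xi\in X(F_v)$ and $y\in G(F_v)$. Since $X$ is projective, $ty+\xi$ has a limit as $t\to\infty$ in~$F_v$. This limit is fixed by~$F_vy$, and by every element which fixes~$\xi$. Repeating this for a basis at each archimedean place, we find a fixed point in the closure of any $G_\infty$-orbit. If the orbit lies in~$Z$, so does the fixed point. A translation carries charts to charts; it changes $\ell_a$ by a constant and $r_\infty$ by a bounded amount. It is therefore enough to prove the inequalities near a fixed point $\xi\in Z$.

\emph{The module of derivatives.} Take a chart centered at~$\xi$. Let $\mathscr O=\C\{w_1,\dots,w_m\}$ be the ring of germs of complex-valued real-analytic functions at~$\xi$, and let $\mathfrak m$ be its maximal ideal. By the definition of~$W$, there is a monomial~$w^e$ \emph{in the $D$-coordinates alone} such that $w^e\ell_a\in\mathscr O$ for all $a\in W$. Let $\mathscr F$ be the module of $\Q$-linear maps $a\mapsto P_a$ from~$W$ to $w^{-e}\mathscr O$. It is free of finite rank over~$\mathscr O$, it is stable under the~$\partial_i$, and it contains $\ell\colon a\mapsto\ell_a$.

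Let $\mathscr N\subset\mathscr F$ be the submodule generated by the $\partial^\beta\ell$, for $\beta\neq0$. As $\mathscr O$ is noetherian, those with $\abs\beta\leq M$ generate it, for some~$M$. Thus each $P\in\mathscr N$ satisfies
\begin{equation}\label{eq.dom}
\abs{P_a(x)}\ll J_M\ell_a(x)
\end{equation}
near~$\xi$, uniformly in~$a$. This gives the first inequality.

If $P=\sum_\mu c_\mu(a)w^\mu$ belongs to~$\mathscr N$, then so does each of its terms. Indeed, $\mathscr N$ is stable under all the operators $w_i\,\partial/\partial w_i$. On the finite-dimensional space $\mathscr F/\mathfrak m^j\mathscr F$ these are simultaneously diagonalizable, and the terms with exponent~$\mu$ form the eigenspace with eigenvalues~$(\mu_i)$. So $c_\mu(a)w^\mu$ lies in $\mathscr N+\mathfrak m^j\mathscr F$ for every~$j$, hence in~$\mathscr N$ by Krull's intersection theorem.

\emph{The lower bound.} Let $y\in G_\infty$. By~\eqref{eq.transl}, the translation field can be written $\nabla_y=\sum g_i\partial_i$, with $g_i\in\mathscr O$. We claim that all the~$g_i$ vanish at~$\xi$. If $w_i$ is not a boundary coordinate, then $\nabla_yw_i$ vanishes at~$\xi$ because $\xi$ is fixed. If it is one, then the value of $\nabla_yw_i/w_i$ at~$\xi$ is an eigenvalue of~$\nabla_y$ on $\mathfrak m/\mathfrak m^2$. This eigenvalue is zero, because the algebraic group~$G$ acts unipotently on the cotangent space at a fixed point. The claim follows.

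Now $\ell_a$ is linear, so
\[ \ell_a(y)=\nabla_y\ell_a=\sum_ig_i\,\partial_i\ell_a. \]
Write $\partial_i\ell_a=\sum_\mu c_{i,\mu}(a)w^\mu$ and compare constant terms. We find that $\ell_a(y)$ is a linear combination, with coefficients independent of~$a$, of the finitely many $c_{i,-\mu}(a)$ for which $w^\mu$ is a monomial other than~$1$ dividing~$w^e$. Such a monomial vanishes on~$Z$, so $\abs{w^\mu}\ll e^{-r_\infty}$. Applying~\eqref{eq.dom} to the term $c_{i,-\mu}(a)w^{-\mu}$, we obtain
\[ \abs{\ell_a(y)}\ll\max_{i,\mu}\abs{c_{i,-\mu}(a)}\ll e^{-r_\infty(x)}J_M\ell_a(x). \]
Letting $y$ run over a basis of~$G_\infty$ gives the second inequality.
\end{proof}

\begin{prop}\label{prop.arch}
The estimate~\eqref{eq.decay} holds for nonzero $a\in\Lambda\cap W$.
\end{prop}

\begin{proof}
Choose finitely many smooth functions~$\theta$, compactly supported in charts as in Lemma~\ref{lemm.key}, whose sum is~$1$ near~$Z$. The estimate is trivial for bounded~$k$. Since $r_\infty\geq k-1$ on the support of~$\Phi$, we may assume that $\Phi=\sum\theta\Phi$. Fix one~$\theta$, and fix the finite component~$x_{\mathrm f}$ of~$x$.

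In logarithmic coordinates, the functions $\theta$, $h$, $r$ and the logarithm of the density of~$\dd x_\infty$ have bounded gradients on compact subsets of the chart. This follows from~\eqref{eq.chart} and from~\S\ref{sec.depth}, the~$\partial_i$ being tangent to~$Z$. Take a partition of unity in these coordinates, formed by the translates of one bump function along a fine grid. Its members are supported in balls~$\frac12Q$, where the balls~$Q$ have a small fixed radius and bounded overlap.

Let $Q$ meet the support of $\theta\Phi(\cdot,x_{\mathrm f})$. If the radius is small enough, $Q$ lies in a fixed compact subset of the chart, and $Q\times\{x_{\mathrm f}\}\subset I_k$. Let $\vol_\infty(Q)$ be its volume for~$\dd x_\infty$. The density of~$\dd x_\infty$ on~$Q$ is comparable to this volume. So the product of~$\theta\Phi$, the bump function and the density has Lipschitz norm $\mathrm O(A\vol_\infty(Q))$.

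By Lemma~\ref{lemm.key}, and since $\norm a\gg1$, Lemma~\ref{lemm.vdc} applies to the phase $-2\pi\ell_a$ with $J\gg e^k$. The ball~$Q$ thus contributes $\mathrm O(Ae^{-k/M}\vol_\infty(Q))$. Sum over~$Q$ and~$\theta$, and integrate over~$x_{\mathrm f}$.
\end{proof}

\subsection{Poisson summation and the asymptotic formula}

By Propositions~\ref{prop.finite} and~\ref{prop.arch}, we may fix $\delta$ and~$\kappa$ such that \eqref{eq.decay} holds. Put $\eps=\delta/(2\kappa+2m+2)$.

\begin{lemm}\label{lemm.poisson}
Let $\Phi$ be as in~\S\ref{sec.test}, with $A\ll e^{\eps k}$. Then
\[ \sum_{x\in G(F)}\Phi(x)=\int\Phi\,\dd x+\mathrm O\bigl(e^{-\eps k}\vol(I_k)\bigr). \]
\end{lemm}

\begin{proof}
By Lemma~\ref{lemm.inv}, there is a ball $Y\subset G_\infty$ centered at~$0$ such that translation by an element of $Y\times K$ changes $h$ and~$r$ by at most~$1$. We take it so small that the translates of $Y\times K$ by~$G(F)$ are disjoint. Fix a smooth function $\varphi\geq0$ of integral~$1$, supported in~$Y$. Put $\eta=e^{-2\eps k}$ and
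\[ \Phi_\eta(x)=\int_{G_\infty}\Phi(x-\eta y)\varphi(y)\,\dd y. \]

The difference $\Phi-\Phi_\eta$ is $\mathrm O(A\eta)$. If it is nonzero at~$x$, then $x+(Y\times K)\subset I_k$; this happens for $\mathrm O(\vol(I_k))$ points of~$G(F)$. So replacing $\Phi$ by~$\Phi_\eta$ changes the sum by $\mathrm O(A\eta\vol(I_k))$.

The function~$\Phi_\eta$ is a Schwartz--Bruhat function, and the Poisson formula gives
\[ \sum_{x\in G(F)}\Phi_\eta(x)=\int\Phi\,\dd x+\sum_{a\in\Lambda\setminus\{0\}}\hat\Phi(a)\hat\varphi(\eta a). \]
By~\eqref{eq.decay} and the rapid decay of~$\hat\varphi$, the last sum is
\[ \ll Ae^{-\delta k}\eta^{-\kappa-m}\vol(I_k)=A\eta\vol(I_k). \]
Since $A\eta\ll e^{-\eps k}$, the lemma follows.
\end{proof}

\begin{theo}[Chambert-Loir and Tschinkel]\label{theo.main}
Let $X$ be a smooth projective equivariant compactification of $G=\mathbb G_a^n$ over a number field~$F$, whose boundary has geometrically strict normal crossings. Let $D$ be a reduced divisor contained in the boundary, possibly empty, and let $U=X\setminus D$. Let $S$ be a finite set of places containing the archimedean ones, let $\mathscr U$ be a model of~$U$ over~$\mathfrak o_{F,S}$, and let $H$ be the height defined by a smooth adelic metric on $-(K_X+D)$.

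As $B\to\infty$, the number of points of $G(F)\cap\mathscr U(\mathfrak o_{F,S})$ of height at most~$B$ is
\[ N(B)=\frac c{(b-1)!}\,B(\log B)^{b-1}\bigl(1+\mathrm O(1/\log B)\bigr), \]
where $b=\rank\Pic(U)+\sum_{v\in S}(1+\dim\Clan_{F_v}(D))$ and $c$ is given by~\eqref{eq.c}. Moreover, $N(B)=V(B)+\mathrm O(B(\log B)^{b-2})$.
\end{theo}

\begin{proof}
Let $\chi(t)=\max(0,1-\abs t)$, so that $\sum_{k\geq0}\chi(r-k)=1$. Let $\chi^+$ be equal to~$1$ on $(-\infty,0]$, to~$0$ on $[1,\infty)$, and affine in between. Put $\chi^-(t)=\chi^+(t+1)$ and
\[ \Phi_k^\pm=\one_I\cdot\chi(r-k)\,\chi^\pm\bigl(e^{\eps(k+1)}(h-L)\bigr),\qquad\Phi^\pm=\sum_{k\geq0}\Phi_k^\pm. \]
The sums are finite, since $r$ is bounded on compact sets. We have
\[ 0\leq\Phi^-\leq\one_{I\cap\{h\leq L\}}\leq\Phi^+\leq1, \]
and $\Phi^+=\Phi^-$ outside $I\cap\{\abs{h-L}\leq e^{-\eps r}\}$. By Proposition~\ref{prop.vol},
\[ \int\Phi^\pm\,\dd x=V(B)+\mathrm O(BL^{b-2}). \]
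Apply Lemma~\ref{lemm.poisson} to each~$\Phi_k^\pm$, and then Proposition~\ref{prop.vol} again:
\[ \sum_{x\in G(F)}\Phi^\pm(x)-\int\Phi^\pm\,\dd x\ll\sum_ke^{-\eps k}\vol(I_k)\ll\int_{I\cap\{h\leq L+3\}}e^{-\eps r}\,\dd x\ll BL^{b-2}. \]
Since $N(B)$ lies between the sums of $\Phi^-$ and of~$\Phi^+$ over~$G(F)$, we get
\[ N(B)=V(B)+\mathrm O(BL^{b-2})=\frac c{(b-1)!}\,BL^{b-1}+\mathrm O(BL^{b-2}). \]
If all the sets $\mathscr U(\mathfrak o_v)$ are nonempty, then $c>0$. Otherwise both $c$ and~$N(B)$ vanish. The theorem follows in either case.
\end{proof}

\begin{rema}
The constant~$c$ is that of~\cite{CLT12}, but two normalizations in the arXiv version of that paper need adjusting. First, the factor $1/(b-1)!$ is omitted from the statement there; it is present in \cite[Theorem~1.4]{PSTVA}. For $\Z^3\subset(\mathbf P^1)^3$ with the standard height, $c=8$ and $N(B)\sim4B(\log B)^2$. Second, for a non-archimedean field~$E$, the number~$\mathrm c_E$ must be computed with the additive measure, as in~\S\ref{sec.measures}, and so contains a factor $1-q^{-1}$. For $\Z[1/p]\subset\mathbf P^1$, one has $N(B)\sim2(1-p^{-1})B\log B/\log p$.
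\end{rema}

\end{document}
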